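\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\def\CC{\mathbb C}
\def\cA{\mathcal A}\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cT{\mathcal T}
\def\fg{\mathfrak g}\def\fl{\mathfrak l}\def\fp{\mathfrak p}\def\ft{\mathfrak t}
\def\rk{\mathrm{rk}\,}\def\pr{\mathrm{pr}}
\def\un#1{\langle #1\rangle}
\def\proof{\noindent {\it Proof.} }
\def\qed{$\Box$\medskip}

\begin{document}

\title{On stretched Kronecker coefficients and\\ multiplicity obstructions to border rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $A,B,C$ be complex vector spaces of dimension $n$, and let $G=GL(A)\times GL(B)\times GL(C)$ act on $V=A\otimes B\otimes C$. A triple $p=(\lambda,\mu,\nu)$ of partitions with at most $n$ parts defines an irreducible module $W_p=S_\lambda A\otimes S_\mu B\otimes S_\nu C$. The Kronecker coefficient $g(p)$ is the multiplicity of $W_p^*$ in $\CC[V]$, and the triples with $g(p)\ne 0$ span a rational polyhedral cone $PKron_n$. In \cite{man}, Manivel asked for an understanding of the faces of this cone and of the stretched coefficients $g(kp)$. He also constructed many {\it stable} triples, boundary points along which these coefficients stay bounded. Stability \cite{ss,par} and the facets \cite{bdr} are much better understood today.

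A major motivation for such questions is Geometric Complexity Theory, which seeks to turn them into lower bounds. For a tensor $t$, let $m_t(p)$ be the multiplicity of $W_p^*$ in the coordinate ring of its orbit closure. The border rank of $t$ is at most $r$ exactly when $t$ is a degeneration of the unit tensor $\un r=\sum_{i\le r}e_i\otimes e_i\otimes e_i$, and multiplicities cannot increase under degeneration.

\medskip\noindent {\bf Definition.}
A triple $p$ is an {\it obstruction} for the pair $(t,r)$ if $m_t(p)>m_{\un r}(p)$. It then proves that the border rank of $t$ exceeds $r$.

\medskip
The hope is to obtain superlinear bounds in this way, above all for the multiplication of $m\times m$ matrices, where $n=m^2$. There are three versions of this program.
\begin{enumerate}
\item One can look for individual obstructions. B\"urgisser and Ikenmeyer obtained the bound $\frac32m^2-2$ from triples with $m_{\un r}(p)=0$ \cite{bi13}. Such {\it occurrence} obstructions fail for the permanent versus determinant problem \cite{bip}, but multiplicities are known to be a stronger tool \cite{dip}.
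\item Since individual multiplicities are so hard to handle, Strassen \cite{str} and B\"urgisser and Ikenmeyer \cite{bi11} proposed to work asymptotically and to compare moment polytopes. This has remained largely open. The polytope of $\un n$ is the whole Kronecker polytope for $n\le 4$, and that of matrix multiplication is not \cite{vdb1,vdb2}.
\item More finely, one can compare the growth of $m_t(kp)$ and $m_{\un r}(kp)$. Christandl, Doran and Walter observed that in the interior of the moment polytopes this growth only reflects the dimensions of the varieties \cite{cdw,wal}. Nothing of the sort holds on the boundary, where the growth can collapse completely, as it does for stable triples. The boundary contains every triple with a repeated part, in particular the obstructions of \cite{bi11,bi13}.
\end{enumerate}

We show that the asymptotic program, in its strongest form and on every face, cannot prove a superlinear bound. Call {\it depth} of a nonzero point of $PKron_n$ its distance to the relative boundary of the smallest face containing it.

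\begin{theo}\label{main}
For every $n$ there is a constant $D(n)$ such that
$$m_t(p)\le m_{\un r}(p)$$
for every $t\in V$, every $r\ge 16n$ and every triple $p\in PKron_n$ of depth at least $D(n)$. In particular there is an integer $k_0(n)$ such that no triple of the form $kp$, with $k\ge k_0(n)$, is an obstruction for any such pair $(t,r)$.
\end{theo}

For matrix multiplication, asymptotic comparisons of multiplicities therefore stop at $16m^2$. They give no information on the exponent, and applied to Kronecker powers they cannot disprove Strassen's asymptotic rank conjecture. Barriers of linear size were known for rank methods \cite{egow}, which are of a different nature.

Behind Theorem \ref{main} lies a dichotomy for stretched Kronecker coefficients. Let $d_t(p)$ be the degree of growth of $m_t(kp)$ with respect to $k$, with $d_t(p)=-\infty$ if this sequence vanishes for $k\ge 1$.

\begin{theo}\label{dicho}
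Let $p\in PKron_n$ be a nonzero triple and let $r\ge 16n$. Then one of the following holds:
\begin{enumerate}
\item $m_{\un r}(kp)=g(kp)$ for all $k\ge 0$;
\item $d_{\un r}(p)>d_t(p)+2n^{3/2}$ for all $t\in V$.
\end{enumerate}
The first case holds whenever the quasipolynomial $g(kp)$ has degree at most $2n^{3/2}$.
\end{theo}

The last assertion is not asymptotic. It says that the variety of tensors of border rank at most $16n$ has no equation at all whose weight is a stable triple, or any other triple of moderate growth. The proofs go through four steps.
\begin{enumerate}
\item We prove a Carath\'eodory theorem for moment maps: every value is attained on the orbit of a sum of weight vectors with linearly independent weights (Proposition \ref{cara}).
\item Applying it repeatedly in Luna slices, we show that tensors of border rank at most $12n$ reach the principal stratum of the quotient attached to $p$ (Proposition \ref{princ}).
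\item Near such a point the quotient is governed by a set $\Sigma$ of boxes of the cube, which plays for an arbitrary triple the role that additive tableaux play in \cite{man} (Proposition \ref{local}). Theorem \ref{dicho} becomes a combinatorial statement about $\Sigma$ (Lemma \ref{peel}).
\item We estimate multiplicities uniformly on each face (Proposition \ref{growth}), and deduce Theorem \ref{main}.
\end{enumerate}

We do not rule out obstructions of small depth, and we give no explicit value for $D(n)$. The first version of the program therefore remains open.

\section{From multiplicities to quotients}

\subsection{Covariants}

Let $X\subset V$ be a closed irreducible $G$-stable cone. Its algebra of covariants
$$\cA(X)=\bigoplus_p(\CC[X]\otimes W_p)^G$$
is a finitely generated domain, and a quotient of $\cA(V)$. Let $m_X(p)$ be the dimension of its component of weight $p$, so that $m_V=g$.

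Denote by $\sigma_r\subset V$ the variety of tensors of border rank at most $r$. For $r\ge n$ we have $m_{\un r}(p)=m_{\sigma_r}(p)$. Indeed, a highest weight vector whose weight has at most $n$ rows only involves the coordinates with all indices at most $n$, and the orbit of $\un r$ projects densely to $\sigma_r$ on these coordinates. These multiplicities increase with $r$, so it suffices to prove both theorems for $r=16n$.

The integer $m_t(p)$ is the dimension of the space of values at $t$ of the covariants $V\to W_p$. It is thus lower semicontinuous in $t$. We call $t$ {\it very general} if all the $m_t(p)$ take their maximal values. Such tensors are dense in $V$, and for them $m_t(p)\ne 0$ as soon as $g(p)\neq 0$.

\subsection{The quotient attached to a triple}

Fix a nonzero triple $p\in PKron_n$. By the Borel--Weil theorem, $W_p$ is the space of sections of an ample line bundle $\cL_p$ on a partial flag variety $Fl$ of $G$. Let $Y=V\times Fl$, and pull $\cL_p$ back to $Y$. Then
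$$m_X(kp)=\dim H^0(X\times Fl,\cL_p^k)^G .$$
Let $\pi:Y^{ss}\to M$ be the GIT quotient, an irreducible projective variety. The image $M_X$ of $(X\times Fl)\cap Y^{ss}$ is the Proj of the subalgebra of $\cA(X)$ formed by the weights $kp$. It is a closed subvariety of $M$, irreducible or empty, and its dimension $d_X(p)$ is the degree of growth of $m_X(kp)$. If $M_X=M$, no nonzero invariant section vanishes on $X\times Fl$, and therefore $m_X(kp)=g(kp)$ for all $k$.

We use two classical analytic facts. By Ness and Mumford \cite{ness}, $M_X$ is nonempty if and only if $X$ contains a tensor whose three marginals have spectra $\lambda,\mu,\nu$. These marginals form the moment map of $G$. By Kempf and Ness \cite{kn}, in a linear representation of a reductive group, an orbit is closed if and only if it contains a zero of the moment map.

\subsection{Slices}

Each fiber of $\pi$ contains a unique orbit that is closed in $Y^{ss}$, and this orbit lies in the closure of all the other ones. We call its stabilizer, defined up to conjugacy, the {\it type} of the points of the fiber.

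Let $y\in Y^{ss}$ have a closed orbit. Its stabilizer $H$ is reductive and acts on $N=T_yY/\fg y$. Since $G$ is transitive on $Fl$, the equivariant map $V\to N$, which we denote by $E\mapsto\bar E$, is surjective.

Luna's slice theorem \cite{luna}, read in the classical topology, identifies a neighbourhood of $Gy$ with a neighbourhood of $G/H$ in $G\times_HN$. Both are unions of fibers of the quotient maps. The identification is equivariant, sends $y$ to $[1,0]$ and induces the identity of $N$. It has the following consequences \cite{luna,lr}, which also hold for linear representations.
\begin{enumerate}
\item[(S1)] The type of any point close to $y$ is conjugate to a subgroup of $H$.
\item[(S2)] The type is constant over a dense open subset of $M$. This {\it principal} type is conjugate to a subgroup of every other type.
\item[(S3)] Call $y$ {\it principal} if its orbit is closed and has the principal type. Then $N=N^H\oplus N'$ with $\CC[N']^H=\CC$. Consequently $M$ is smooth at $\pi(y)$, and $d\pi_y$ is the projection onto $N^H$.
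\end{enumerate}

\section{Sparse vectors with a prescribed moment}

\subsection{A Carath\'eodory theorem}

Let $\Gamma$ be a connected reductive group with maximal compact subgroup $K$. Endow $\fp=i\,\mathrm{Lie}(K)$ with an invariant scalar product, and let $\ft\subset\fp$ correspond to a maximal torus. Let $W$ be a $\Gamma$-module with a $K$-invariant Hermitian form. The moment map $\Phi:W\to\fp$ is defined by $(\Phi(w),X)=\langle Xw,w\rangle$. We suppose that some central element of $\fp$ acts as the identity, so that $\Phi$ is proper.

Fix any basis $(e_i)$ of weight vectors of $W$, with weights $\chi_i$. Say that a set $I$ of indices is {\it independent} if the $\chi_i$, $i\in I$, are linearly independent, and let $w_I=\sum_{i\in I}e_i$. By independence, every combination of these $e_i$ with nonzero coefficients belongs to the orbit of $w_I$ under the complex maximal torus.

\begin{prop}\label{cara}
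The image $\Phi(W)$ is the union of the sets $\Phi(\Gamma w_I)$, for $I$ independent.
\end{prop}

When $\Gamma$ is a torus this is Carath\'eodory's theorem. For quivers, independent sets are forests, and the statement is a relative of Ringel's theorem on tree modules \cite{rin}. The proof combines the Morse theory of Kirwan and Ness \cite{kir,ness} with the mechanism of Wolfe's nearest point algorithm \cite{wol}.

\medskip\proof
We argue by induction on $\dim W$, for all groups at once. The induction hypothesis will be used in the following form.
\begin{quote}
$(*)$ Let $X\in\ft$ act nontrivially on $W$, with kernel $W^X$ and centralizer $\Gamma^X$. If $w\in W^X$, then $\Phi(w)=\Phi(\gamma w_I)$ for some $\gamma\in\Gamma^X$ and some independent $I$ such that $\chi_i(X)=0$ for all $i\in I$.
\end{quote}
Indeed, $W^X$ is a smaller $\Gamma^X$-module, spanned by part of our basis. Its vectors are fixed by $\exp(isX)$ for all real $s$, so their moments commute with $X$. Hence the moment map of $\Gamma^X$ on $W^X$ is the restriction of $\Phi$.

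Let $\xi\in\Phi(W)$, and let $Z$ be the union of the finitely many orbit closures $\overline{\Gamma w_I}$.

\smallskip\noindent{\it Step 1: $\xi$ belongs to $\Phi(Z)$.}
The orbit $\cO=K\xi$ is a flag manifold of $\Gamma$. It has a $K$-invariant K\"ahler metric for which the gradient of $\eta\mapsto-(\eta,X)$ is the vector field induced by $X$, for every $X\in\fp$. Give $W$ the metric $2\,\mathrm{Re}\langle\ ,\ \rangle$, and let
$$\Psi:P=W\times\cO\to\fp,\qquad \Psi(w,\eta)=\Phi(w)-\eta .$$
The gradient of $\Psi^X=(\Psi,X)$ is then the vector field $X_P$ induced by $X$.

Let $y=(w,\eta)$ minimize $|\Psi|$ on $Z\times\cO$, and let $\tau=-\Psi(y)$. We must show that $\tau=0$. Suppose not. Conjugating by $K$, we may assume that $\tau\in\ft$. The derivative of $\frac12|\Psi|^2$ along $\exp(s\tau)y$ at $s=0$ is $-|\tau_P(y)|^2$, so $\tau_P(y)=0$. In particular $\tau w=0$, whence $(\tau,\eta)=|\tau|^2>0$. Since $\eta\in\Phi(W)$, this shows that $\tau$ acts nontrivially on $W$. By $(*)$ we may then assume that $w=\gamma w_I$, with $\gamma\in\Gamma^\tau$ and $\chi_i(\tau)=0$ on $I$.

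The Hessian of $\Psi^\tau$ at $y$ is the selfadjoint operator by which $\tau$ acts on $T_yP$. It preserves the tangent space $\cT$ to $\Gamma y$. We claim that $(\gamma e_i,0)\notin\cT$ for some $i$ with $\chi_i(\tau)>0$.

Otherwise, let $W_{\le0}$ be the sum of the nonpositive eigenspaces of $\tau$. The map $\Gamma\times W_{\le 0}\to P$ sending $(g,u)$ to $g(u,\eta)$ is a submersion at $(1,w)$, so its image is dense. Write $g=kq$, with $k\in K$ and $q$ in the parabolic subgroup of those elements for which $\exp(s\tau)q\exp(-s\tau)$ converges when $s\to+\infty$. Then $\exp(s\tau)q(u,\eta)$ converges to a point of $\Gamma^\tau(W^\tau\times\{\eta\})$. This set is connected and consists of critical points of $\Psi^\tau$, so $\Psi^\tau$ is constant on it, equal to $\Psi^\tau(y)=-|\tau|^2$. As $\Psi^\tau$ increases along the flow, we get $\Psi^\tau(q(u,\eta))\le-|\tau|^2$, and therefore $|\Psi(g(u,\eta))|\ge|\tau|$. By density $\Psi$ vanishes nowhere. This contradicts $\xi\in\Phi(W)$ and proves the claim.

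For such an $i$, write $(\gamma e_i,0)=Xy+z$, where $X\in\mathrm{Lie}(\Gamma)$ and $z\ne0$ is orthogonal to $\cT$. Then $z$ is an eigenvector of $\tau$, with eigenvalue $\chi_i(\tau)$. The set $I\cup\{i\}$ is independent, since $\chi_i(\tau)\neq 0$. Hence the curve
$$y(s)=\exp(-sX)\big(\gamma(w_I+se_i),\eta\big)$$
stays in $Z\times\cO$. Its tangent vector at $s=0$ is $z$, and $d\Psi_y(z)=0$ because $z\perp\cT$. The identity $|\Psi|^2=|\Psi+\tau|^2-2\Psi^\tau-|\tau|^2$ now gives
$$|\Psi(y(s))|^2=|\tau|^2-\chi_i(\tau)|z|^2s^2+O(s^3),$$
which contradicts the minimality of $y$.

\smallskip\noindent{\it Step 2: removing the closure.}
We now have $w\in\overline{\Gamma w_I}$ with $\Phi(w)=\xi$. If $w$ is killed by some $X\in\fp$ acting nontrivially on $W$, we conjugate $X$ into $\ft$ and conclude by $(*)$. Otherwise let $\fp_1$ be the orthogonal of the kernel of the action in $\fp$. It contains $\Phi(W)$. The map $X\mapsto\Phi(\exp(X)w)$, from $\fp_1$ to itself, has an invertible differential at $0$, because $(d\Phi_w(Xw),X)=2\langle Xw,Xw\rangle>0$ for $X\ne 0$. By the implicit function theorem, for any $w'$ close to $w$ there is an $X$ with $\Phi(\exp(X)w')=\xi$. We take $w'\in\Gamma w_I$. \qed

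\subsection{Two consequences}

\begin{coro}\label{start}
For any nonzero triple $p\in PKron_n$, the variety $\sigma_{3n-2}\times Fl$ contains semistable points.
\end{coro}

\proof The weights of $V$ span a space of dimension $3n-2$, and $V$ has a basis of weight vectors of rank one. Apply Proposition \ref{cara} and the theorem of Ness and Mumford. \qed

\begin{coro}\label{null}
Let $W$ be any module over a connected reductive group $\Gamma$, having a nonconstant invariant. Suppose that its weights span a space of dimension $\rho$. Then, in any basis of weight vectors, some nonempty sum of at most $\rho+1$ basis vectors has a zero of $\Phi$ in its orbit.
\end{coro}

\proof By Kempf and Ness, $\Phi$ vanishes at some unit vector. Apply Proposition \ref{cara} to $\Gamma\times\CC^*$, the second factor acting by homotheties, and to the value $(0,1)$ of its moment map. \qed

\section{Reaching the principal stratum}

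In this section $p$ is fixed. Starting from Corollary \ref{start}, we add tensors of small rank so as to make the stabilizer smaller and smaller. The point is that the rank of each addition is paid for by a drop in the rank of the stabilizer.

\subsection{One step}

\begin{lemm}\label{perturb}
Let $y=(v,\eta)\in Y^{ss}$ have a closed orbit, with stabilizer $H$ and slice $N$. Let $E\in V$, and let $H'$ be the type of $\bar E$ for the action of $H$ on $N$. For small $\varepsilon\ne0$, the point $(v+\varepsilon E,\eta)$ is semistable and its type is conjugate to a subgroup of $H'$.
\end{lemm}

\proof In $G\times_HN$ this point can be written $[g(\varepsilon),w(\varepsilon)]$, with $w(\varepsilon)=\varepsilon\bar E+O(\varepsilon^2)$. Its type is that of $w(\varepsilon)$ in $N$, hence also that of $w(\varepsilon)/\varepsilon$. The latter vector tends to $\bar E$, and we apply (S1) in $N$. \qed

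\begin{lemm}\label{cheap}
Let $H\subset G$ be a connected reductive subgroup, and $N_1$ a quotient $H$-module of $V$ having a nonconstant invariant. There is a tensor $E\in V$ whose image in $N_1$ is nonzero and has a closed orbit, with a stabilizer $H'$ such that the rank of $E$ is at most $1+\rk H-\rk H'$.
\end{lemm}

\proof Among the nonzero vectors of $N_1$ with a closed orbit, choose $w$ with a stabilizer of maximal rank. Let $S'$ be a maximal torus of this stabilizer, and $S\supset S'$ a maximal torus of $H$. Choose a maximal compact subgroup of $H$ adapted to $S$.

The centralizer $\Gamma$ of $S'$ in $H$ acts on $N_1^{S'}$. It has a nonconstant invariant there, since some homogeneous $H$-invariant of positive degree does not vanish at $w$. The weights of $S$ in $N_1^{S'}$ span a space of dimension at most $\rk H-\dim S'$. As $S$ can be diagonalized in $A$, $B$ and $C$, the space $N_1^{S'}$ has a basis of weight vectors which are images of rank one tensors.

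Corollary \ref{null} provides a tensor $E$ of rank at most $1+\rk H-\dim S'$, whose image is a nonzero vector of $N_1^{S'}$ with a zero of the moment map of $\Gamma$ in its $\Gamma$-orbit. On $N_1^{S'}$ the moment maps of $\Gamma$ and $H$ agree, so the $H$-orbit of this vector is closed. Its stabilizer contains $S'$, and has rank $\dim S'$ by the choice of $w$. \qed

\subsection{Principal points of small border rank}

We need a result of Burness, Liebeck and Shalev \cite{bls}: the maximal length of a strictly decreasing chain of closed connected subgroups is $2n-2$ for $SU(n)$, and it is additive in extensions. Passing to maximal compact subgroups, a strictly decreasing chain of connected reductive subgroups of $G$ has at most $3(2n-1)$ steps.

\begin{prop}\label{princ}
The variety $\sigma_{12n}\times Fl$ contains a principal point.
\end{prop}

\proof Suppose given $y\in\sigma_a\times Fl$ with a closed orbit in $Y^{ss}$. By Corollary \ref{start} we can begin with $a=3n-2$. Let $H$ be its stabilizer, with identity component $H^0$. Split the slice as $N=N_0\oplus N_1$, where $N_0=N^{H^0}$ and $N_1$ is $H$-stable.

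Suppose first that $H^0$ has a nonconstant invariant on $N_1$. Take $E$ as in Lemma \ref{cheap}, of rank $j$. Then $\bar E$ has a closed orbit, and is not fixed by $H^0$. Apply Lemma \ref{perturb} and pass to the closed orbit in the fiber. We get a point $y'\in\sigma_{a+j}\times Fl$ with a closed orbit, whose stabilizer $H''$ can be conjugated into $H$ and satisfies
$$\dim H''<\dim H,\qquad j\le 1+\rk H-\rk H''.$$
Replace $y$ by $y'$ and iterate. This can be done at most $6n-3$ times, and the ranks of the tensors we add sum up to at most $(6n-3)+3n$.

We thus reach a point $y$, with $a\le 12n-5$, such that $\CC[N_1]^{H^0}=\CC$. The type of a vector of $N$ is now the stabilizer of its component in $N_0$. So the principal type is the kernel $H_1$ of the action of $H$ on $N_0$, a subgroup of finite index. The images in $N_0$ of the rank one tensors form an irreducible spanning set. This set cannot be contained in the union of the fixed subspaces of the nontrivial elements of $H/H_1$. Hence $\bar E$ has type $H_1$ for some $E$ of rank one. By Lemma \ref{perturb} and (S2), the variety $\sigma_{a+1}\times Fl$ contains a principal point. \qed

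\subsection{No arithmetic obstruction}

Principal points also see all the congruence conditions. Let $F$ be the face of $PKron_n$ containing $p$ in its relative interior.

\begin{coro}\label{lattice}
Every $q\in F$ with $g(q)\ne0$ is a difference of two weights of $\cA(\sigma_{12n})$ that belong to $F$.
\end{coro}

\proof The triple $q$ lies on every wall of the Weyl chamber containing $p$. So it defines a line bundle $\cL_q$ on $Y$, with a nonzero invariant section $f$. Since $p$ is interior to $F$, some product of $f$ with another nonzero covariant has weight a positive multiple of $p$. Hence $f$ vanishes nowhere over a dense open subset of $M$.

Let $y\in\sigma_{12n}\times Fl$ be principal, with stabilizer $H$. By (S3), $f$ is nonzero at points $[1,w]$ with $w\in N^H$ arbitrarily small. The group $H$ fixes these points and acts trivially on the fibers of $\cL_q$ over them. By continuity it acts trivially on the fiber over $y$. So $\cL_q$ has a nonzero invariant section on $Gy$.

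Choose an invariant section $s$ of some $\cL_p^k$, $k\ge 1$, with $s(y)\ne0$. The orbit $Gy$ is closed in the affine open set $\{s\ne0\}$, so by reductivity our section extends to an invariant section on this set. After multiplication by a power $s^b$ it extends to $Y$. Thus both $q+bkp$ and $bkp$ are weights of $\cA(\sigma_{12n})$. \qed

\section{Additive supports}

\subsection{The quotient near a principal point}

Fix a principal point $y=(v,\eta)$ with $v\in\sigma_{12n}$. Let $S$ be a maximal torus of its stabilizer $H$, and let $L$ be the centralizer of $S$ in $G$, with Lie algebra $\fl$. Choose bases of $A,B,C$ that diagonalize $S$. The fixed space $V^S$ is spanned by the basis tensors indexed by a subset $\Sigma$ of the cube $\{1,\dots,n\}^3$. Let $\pr:V\to V^S$ be the coordinate projection, and let
$$c=\dim L\eta-\dim Ly .$$

\begin{prop}\label{local}
\begin{enumerate}
\item We have $\dim M=|\Sigma|+c$.
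\item For any subspace $\mathcal E\subset V$, the image of $\mathcal E\oplus T_\eta Fl$ by $d\pi_y$ has dimension at least $\dim\pr(\mathcal E)+c$.
\item For any $t$ close enough to $v$, we have $d_t(p)\le\dim\overline{\pr(Gt)}+c$.
\end{enumerate}
\end{prop}

\proof A vector fixed by $S$ is a zero of the moment map of $H^0$, so its orbit is closed. Since $N'$ has no nonconstant invariant, it follows that $N'^S=0$, that is, $N^S=N^H$. By (S3), $d\pi_y$ is therefore the composition of the two projections
$$T_yY\longrightarrow(T_yY)^S=V^S\oplus T_\eta(L\eta)\longrightarrow (T_yY)^S/\fl y=N^S.$$
This proves the first two assertions.

The points $[\ell,w]$, with $\ell\in L$ close to $1$ and $w\in N^H$ small, are fixed by $S$ and have closed $G$-orbits. Comparing tangent spaces, we see that they fill a neighbourhood $\Omega$ of $y$ in $V^S\times L\eta$. After shrinking $\Omega$, the map $\pi$ is a submersion from $\Omega$ onto a neighbourhood of $\pi(y)$, with fibers of dimension $\dim Ly$.

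Let $X=\overline{Gt}$. If $t$ is close to $v$, the irreducible variety $M_X$ meets $\pi(\Omega)$. Its preimage in $\Omega$ then has dimension $d_t(p)+\dim Ly$. The points of this preimage have closed orbits, so they belong to $X\times Fl$, and hence to $(X\cap V^S)\times L\eta$. Finally $X\cap V^S\subset\overline{\pr(Gt)}$. \qed

\noindent {\bf Remark.}
A general cocharacter of $S$ gives sequences $(x_i),(y_j),(z_k)$ such that $\Sigma$ is the set of solutions of $x_i+y_j+z_k=0$. So every triple has an additive support, and the first assertion computes the degree of $g(kp)$ from it. The cubic format plays no role here. For the triples defined in \cite{man} by an additive tableau $T$ and a strict partition, $\Sigma$ is the graph $\{(i,j,T(i,j))\}$ of the tableau, and the degree is zero.

\subsection{Peeling}

We regard $\Sigma$ as a hypergraph. Its $3n$ vertices are the basis vectors of $A$, $B$ and $C$, and each edge contains one vertex of each kind. For a set $\Theta$ of vertices, let $\Sigma[\Theta]$ be the set of edges contained in $\Theta$. Let $t_1,\dots,t_{4n}$ be general rank one tensors, and let $\mathcal E$ be the sum of the tangent spaces to $\sigma_1$ at these points.

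\begin{lemm}\label{peel}
There is a set $\Theta$ of vertices, either empty or with more than $6\sqrt n$ elements, such that
$$\dim\pr(\mathcal E)\ \ge\ |\Sigma|-|\Sigma[\Theta]|+\frac{4n}{3}|\Theta|,$$
while for every $t\in V$,
$$\dim\overline{\pr(Gt)}\ \le\ |\Sigma|-|\Sigma[\Theta]|+n|\Theta| .$$
\end{lemm}

\proof The second inequality holds for any $\Theta$. Indeed, the coordinates of $gt$ indexed by $\Sigma[\Theta]$ only depend on the rows of the three matrices of $g$ that are indexed by $\Theta$, hence on $n|\Theta|$ parameters.

To construct $\Theta$, look for a vertex contained in at most $4n$ edges, delete it together with these edges, and repeat as long as possible. Let $\Theta$ be the set of remaining vertices. Each of them lies in more than $4n$ edges of $\Sigma[\Theta]$. If $\Theta\ne\emptyset$, the sizes of its three parts therefore have pairwise products larger than $4n$. Their pairwise sums are larger than $4\sqrt n$, and $|\Theta|>6\sqrt n$.

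Order the vertices as follows: first the deleted ones, in their order of deletion, then those of the largest part of $\Theta$, and then the others. Let $\Sigma_u$ be the set of edges whose first vertex is $u$.

The space $\pr(\mathcal E)$ is spanned by the columns of a matrix whose rows are indexed by the edges, and whose columns are indexed by the pairs $(u,s)$, with $u$ a vertex and $s\le 4n$. Column $(u,s)$ is the derivative of $t_s=a_s\otimes b_s\otimes c_s$ with respect to the coordinate $u$ of the relevant factor. It vanishes on the edges not containing $u$, in particular on $\Sigma_{u'}$ when $u'$ comes after $u$. So the matrix is block triangular. The diagonal block of $u$ consists of the values of $|\Sigma_u|$ distinct monomials, in the coordinates of the two other factors, at $4n$ general points. Its rank is $\min(4n,|\Sigma_u|)$. Therefore
$$\dim\pr(\mathcal E)\ge\sum_u\min(4n,|\Sigma_u|).$$
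The deleted vertices contribute exactly $|\Sigma|-|\Sigma[\Theta]|$. Each vertex in the largest part of $\Theta$ contributes $4n$, and there are at least $|\Theta|/3$ of them. \qed

\subsection{Proof of Theorem \ref{dicho}}

Let $\sigma=\sigma_{16n}$. Consider the rational map
$$\sigma_1^{4n}\times Fl\dashrightarrow M_\sigma,\qquad (u_1,\dots,u_{4n},\eta')\mapsto\pi(v+u_1+\cdots+u_{4n},\eta').$$
It is defined at the point $(\varepsilon t_1,\dots,\varepsilon t_{4n},\eta)$ for small $\varepsilon\neq0$. The tangent space to $\sigma_1$ at $\varepsilon t_s$ does not depend on $\varepsilon$. So the image of the differential at this point is the image of $\mathcal E\oplus T_\eta Fl$ by the differential of $\pi$ at a point tending to $y$. By semicontinuity of the rank, Proposition \ref{local} and Lemma \ref{peel},
$$d_\sigma(p)\ge|\Sigma|-|\Sigma[\Theta]|+\frac{4n}3|\Theta|+c.$$
If $\Theta$ is empty, this says that $d_\sigma(p)\ge\dim M$. Then $M_\sigma=M$, and we are in the first case.

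Otherwise choose a very general tensor $t$ close to $v$. The same two statements give
$$d_t(p)\le|\Sigma|-|\Sigma[\Theta]|+n|\Theta|+c,$$
so that $d_\sigma(p)-d_t(p)\ge n|\Theta|/3>2n^{3/2}$. Since very general tensors have the largest multiplicities, this inequality holds for all tensors, and we are in the second case. Moreover $d_t(p)\ge0$ for $t$ very general, so in this case the degree $\dim M$ of $g(kp)$ is larger than $2n^{3/2}$. \qed

\section{From rays to faces}

\subsection{The order of magnitude of multiplicities}

Theorem \ref{dicho} concerns one ray at a time. To make it uniform we use a general fact about multigraded algebras.

Let $\cA$ be a finitely generated domain graded by a lattice, with $\cA_0=\CC$, whose weights span a pointed cone. For a face $F$ of this cone, let $\cA_F$ be the subalgebra formed by the weights in $F$. Let $\Lambda_F$ be the group generated by these weights, and $e(F)$ the transcendence degree of the field of fractions of degree zero of $\cA_F$.

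If $p$ is a lattice point in the relative interior of $F$, some multiple of $p$ is a combination with positive integer coefficients of the weights of all the generators of $\cA_F$. Every homogeneous element of $\cA_F$ therefore divides a nonzero element whose weight is a multiple of $p$. For $\cA=\cA(X)$ this shows that $e(F)=d_X(p)$.

Fix a maximal chain of faces $0=F_0\subset F_1\subset\cdots\subset F_s=F$, and lattice points $q_i$ in the relative interiors of the $F_i$. Consider lattice points
$$q=\kappa_1q_1+\cdots+\kappa_sq_s,\qquad \kappa_i\ge0,\quad\kappa_s\ge1.$$
Let $h_i=\kappa_i+\cdots+\kappa_s$ for $i\le s$, and $h_{s+1}=1$. These numbers form a nonincreasing sequence. Define
$$P(q)=\prod_{i=1}^sh_i^{\,e(F_i)-e(F_{i-1})}=\prod_{i=1}^s\Big(\frac{h_i}{h_{i+1}}\Big)^{e(F_i)} .$$

\begin{prop}\label{growth}
There are positive constants $c_1,c_2,c_3$ such that $\dim\cA_q\le c_1P(q)$ for all such $q$, and $\dim\cA_q\ge c_2P(q)$ whenever $q\in\Lambda_F$ and $\kappa_s\ge c_3$.
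\end{prop}

\proof {\it Upper bound.} Choose homogeneous generators $x_j$ of $\cA_F$, with nonzero weights $\omega_j$. A Stanley decomposition of the standard monomials \cite{sw} gives a basis of $\cA_F$ which is a finite union of families $u\prod_{j\in J}x_j^{a_j}$. In each family the monomial $u$ and the set $J$ are fixed, and the $a_j\ge0$ are arbitrary. The $x_j$, $j\in J$, are then algebraically independent. It is enough to bound the number of elements of weight $q$ in one family.

If $\omega_j\notin F_{i-1}$, then $a_j=O(h_i)$. This follows by applying a linear form which is nonnegative on $F$ and vanishes exactly on $F_{i-1}$. Now list the $j\in J$ according to the first face $F_i$ containing $\omega_j$, and extract greedily a subset $J_0$ whose weights form a basis of the span of the $\omega_j$, $j\in J$. An element of weight $q$ is determined by its exponents $a_j$ for $j\notin J_0$.

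Let $r_i$ be the number of $j\in J\setminus J_0$ with $\omega_j\in F_i$. The Laurent monomials of degree zero in the $x_j$, for $j\in J$ and $\omega_j\in F_i$, form a group of rank $r_i$. Hence $r_i\le e(F_i)$. The number of elements of weight $q$ is thus at most a constant times
$$\prod_ih_i^{\,r_i-r_{i-1}}=\prod_i(h_i/h_{i+1})^{r_i}\le P(q).$$

{\it Lower bound.} Let $e=e(F)$. Choose algebraically independent fractions $z_1,\dots,z_e$ of degree zero, the first $e(F_i)$ of which come from $\cA_{F_i}$. For a suitable integer $b\ge 1$, there are nonzero elements $f_i\in\cA_{bq_i}$ such that $f_iz_l\in\cA$ for all $l\le e(F_i)$. We may also assume that $bq_s$ is a combination with positive integer coefficients of all the $\omega_j$. Then for any $q'\in\Lambda_F$, the point $q'+b'bq_s$ is a weight of $\cA$ for all large integers $b'$.

Let $k_i=\lfloor\kappa_i/b\rfloor$ for $i<s$ and $k_s=\lfloor\kappa_s/b\rfloor-b'$. The point $q-\sum k_ibq_i$ is the sum of $b'bq_s$ and of an element of a fixed finite subset of $\Lambda_F$. For $b'$ large and fixed, it is therefore the weight of some nonzero $f\in\cA$. We take $c_3=2b(b'+1)$, so that $k_s\ge\kappa_s/2b$.

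If $e=0$, the element $f\prod f_i^{k_i}$ suffices. Otherwise the products $f\prod_if_i^{k_i}\prod_lz_l^{\alpha_l}$ belong to $\cA_q$ whenever
$$0\le\alpha_l\le\sum_{i\,:\,e(F_i)\ge l}\lfloor k_i/e\rfloor\qquad\hbox{for all }l.$$
They are linearly independent, and their number is at least a constant times $P(q)$. \qed

\subsection{Proof of Theorem \ref{main}}

Let $\sigma=\sigma_{16n}$. We may assume that $t$ is very general and that $g(p)\ne0$. The weights of $\cA(\sigma)$ span the cone $PKron_n$, by Corollary \ref{start}, and so do those of $\cA(\overline{Gt})$. For each nonzero face $F$, let $\delta(F)$ be the difference between the values of $e(F)$ for these two algebras. It is equal to $d_\sigma(q)-d_t(q)$ for any triple $q$ in the relative interior of $F$. By Theorem \ref{dicho}, $\delta(F)\ge0$ for all $F$.

Let $F$ be the smallest face containing $p$. If $p$ falls in the first case of Theorem \ref{dicho}, then $m_t(p)\le g(p)=m_\sigma(p)$. So suppose that $\delta(F)\ge1$.

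Choose once and for all a lattice point in the relative interior of each face. In the corresponding barycentric subdivision, $p=\sum\kappa_iq_i$ for some maximal chain $F_1\subset\cdots\subset F_s=F$. Since $p-\kappa_sq_s$ lies on the boundary of $F$, the depth of $p$ is at most $\kappa_s|q_s|$. By Corollary \ref{lattice}, $p$ belongs to the group $\Lambda_F$ of the algebra $\cA(\sigma)$. If the depth of $p$ is large, Proposition \ref{growth} therefore gives
$$\frac{m_\sigma(p)}{m_t(p)}\ \ge\ c_4\prod_{i=1}^s\Big(\frac{h_i}{h_{i+1}}\Big)^{\delta(F_i)}\ \ge\ c_4\,\kappa_s ,$$
where the constant $c_4>0$ only depends on the chain. There are finitely many chains, so this ratio is at least one as soon as the depth of $p$ exceeds some constant $D(n)$.

Finally, the faces are rational, so the depths of the nonzero lattice points of $PKron_n$ have a positive lower bound. The depth of $kp$ is $k$ times that of $p$, and the existence of $k_0(n)$ follows. \qed

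\noindent {\bf Remarks.}
\begin{enumerate}
\item The same proof applies to tensors with $\ell$ factors of dimension $n$ and to multiKronecker coefficients. Proposition \ref{princ} holds with $4\ell n$ in place of $12n$, and in Lemma \ref{peel} one uses $(\ell+1)n$ points. So Theorem \ref{main} holds for $r\ge(5\ell+1)n$, although the generic border rank is of order $n^{\ell-1}$. We have not tried to optimize these constants.
\item By Theorems \ref{main} and \ref{dicho}, an obstruction beyond $16n$ must satisfy two conditions. Its stretched Kronecker coefficients must have degree larger than $2n^{3/2}$, and it must lie within bounded distance of the boundary of its own face. Deciding whether such triples exist seems to require information on the equations of $\sigma_r$ in low degree, which the methods used here do not provide.
\end{enumerate}

\end{document}
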